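\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\p{\partial}
\def\R{\mathbb R}
\def\ve{\varepsilon}
\def\bra{\langle}
\def\cet{\rangle}
\def\dv{\operatorname{div}}
\def\sC{\mathsf C}
\def\sS{\mathsf S}

\begin{document}
\title[Artificial point sources with the optimal rate]{Artificial point sources in an unknown medium with the optimal logarithmic rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} {\it We consider waves on a compact manifold whose metric is unknown and whose Neumann-to-Dirichlet map is known up to an error $\ve$. For any interior point, given in boundary normal coordinates, we find a boundary source of norm at most $1/\ve$ that produces a point source there. The error in the dual of $H^s$ is $O(|\log\ve|^{-\vartheta})$ for every $\vartheta<s-m/2$, where $m$ is the dimension. In general neither this range of exponents nor the control time can be improved. The proof rests on a unique continuation estimate that remains singly logarithmic up to the characteristic cone. As an application, the metric is determined with logarithmic stability.}

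\section{Introduction}

Let $M$ be a smooth compact connected manifold of dimension $m\ge2$ with non-empty boundary. A \emph{medium} is a smooth Riemannian metric $g$ together with a smooth density $\mu>0$. Put $\Delta=\mu^{-1}\dv_g(\mu\nabla\,\cdot\,)$ and $\p_\nu=\mu\,\nu\cdot\nabla$, where $\nu$ is the interior unit normal. We write $u^f$ for the solution of
\begin{equation}\label{wave}
\p_t^2u-\Delta u=0\ \text{ in }M\times\R_+,\qquad u|_{t=0}=\p_tu|_{t=0}=0,\qquad \p_\nu u=f .
\end{equation}
The Neumann-to-Dirichlet map $\Lambda f=u^f|_{\p M\times(0,2T)}$ is bounded on $L^2(\p M\times(0,2T))$, see \cite{LT}. Let $d$ be the distance of $g$, let $\gamma_{z,\nu}$ be the normal geodesic from $z\in\p M$, and let $\tau_{\p M}(z)=\sup\{t:d(\gamma_{z,\nu}(t),\p M)=t\}$.

Kirpichnikova, Korpela, Lassas and Oksanen \cite{KKLO} showed that exact knowledge of $\Lambda$ gives sources for which $(u^f(T),\p_tu^f(T))$ tends to $(0,\delta_{\hat x})$. Here $\hat x=\gamma_{\hat z,\nu}(\hat t)$ and $\hat t<\tau_{\p M}(\hat z)$. Their result involves four successive limits and has no rate. We determine the rate, and we allow errors in the data.

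Throughout, $\mathcal F$ is a $C^\infty$-compact family of media that induce the same metric on $\p M$, and
\begin{equation}\label{time}
T>2\max_{x\in M}d(x,\p M)\quad\text{for all media in }\mathcal F .
\end{equation}
The measurement is a bounded operator $\tilde\Lambda$ on $L^2(\p M\times(0,2T))$. Our main result is as follows.

\begin{theorem}\label{main}
Let $s>m/2$, $0<\vartheta<s-m/2$, $0<\vartheta'<1$ and $t_*>0$. There are $C,\ve_0>0$ with the following property. The data $\hat z\in\p M$, $\hat t\in[t_*,T/2]$, $\ve\in(0,\ve_0]$ and $\tilde\Lambda$ determine a source $F\in L^2(\p M\times(0,T))$, $\|F\|\le\ve^{-1}$, such that for every medium in $\mathcal F$ with $\|\tilde\Lambda-\Lambda\|\le\ve$:

(i) If $\hat t\le\tau_{\p M}(\hat z)$ and $\hat x=\gamma_{\hat z,\nu}(\hat t)$, then
\begin{equation}\label{rate}
\|u^F(T)\|_{H^1(M)}+\|\p_tu^F(T)-\delta_{\hat x}\|_{H^s(M)'}\le C|\log\ve|^{-\vartheta}.
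\end{equation}
The same bound holds for the $L^2$-norm of $\p_tu^F(T)$ outside the ball $B(\hat x,|\log\ve|^{-\vartheta'})$.

(ii) If $\hat t>\tau_{\p M}(\hat z)$, then $F=0$ once $\ve$ is small enough, depending on the medium and on $(\hat z,\hat t)$.
\end{theorem}

Part (i) covers all interior points, including those on the cut locus. Apart from the boundary metric, the construction uses only one a priori constant, namely the lower bound \eqref{a} for travel times between boundary points. For exact data one takes $\tilde\Lambda=\Lambda$, and there is a single limit $\ve\to0$. By \eqref{rate}, for $t>T$ the wave $u^F(t)$ approaches Green's function with pole $(\hat x,T)$ at the same rate, in the dual of $\mathcal D((1+A)^{(s-1)/2})$. Here $A$ is the Neumann realization of $-\Delta$.

The exponent is optimal even if the medium is known.

\begin{theorem}\label{lower}
For every $m\ge2$ there are a manifold $M$, a medium and an interior point $\hat x$ with the following property. For all $T,K>0$ and $s>m/2$ there is $c>0$ such that, for small $\ve$, every source with $\|f\|_{L^2}\le\ve^{-K}$ satisfies
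$$\|\p_tu^f(T)-\delta_{\hat x}\|_{H^s(M)'}\ge c|\log\ve|^{-(s-m/2)}.$$
\end{theorem}

The threshold \eqref{time} is also sharp in general, see Section \ref{sec:opt}. In the arXiv version of \cite{KKLO} the theorem is stated for $T>\frac12\operatorname{diam}(M)$, but it is proved for $T>2\operatorname{diam}(M)$.

Focusing in an unknown medium was developed in \cite{BKLS,DKL,KKLO} from the boundary control method \cite{B,BK,KKL}. For a regularization of that method with a rate in one dimension, see \cite{KLO}. The method needs Tataru's unique continuation theorem \cite{T} right up to the characteristic cone. At a fixed distance from the cone the stability is logarithmic \cite{BoKL,LL}, and this is optimal \cite{Leb}. However, the known constants grow exponentially as the cone is approached. The best estimates we know of in the maximal domain are therefore of $\log\log$ type. They are due to Burago, Ivanov, Lassas and Lu \cite{BILL} on manifolds with boundary, and to Filippas and Oksanen \cite{FO} in a Euclidean geometry. Both papers leave open whether the second logarithm is needed.

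In our setting it is not. Let $u$ be the solution with $\p_\nu u=0$ and initial data $(0,\psi)$. Theorem \ref{uc} implies that, for any $\alpha>0$, $t\le T$ and small $r$,
\begin{equation}\label{ucsimple}
\|\psi\|_{L^2(\{d(\cdot,\p M)<t-r\})}\le e^{r^{-1-\alpha}}\|u\|_{L^2(\p M\times(0,t))}+Cr\|\psi\|_{H^1(M)} .
\end{equation}
The omitted layer has volume $O(r)$. By the Sobolev embedding, \eqref{ucsimple} thus gives a power of a single logarithm in the whole domain of influence. We also obtain the following result on the inverse problem.

\begin{theorem}\label{gelfand}
For every $\vartheta<1$ there are $C,\ve_0>0$ such that two media in $\mathcal F$ with $\|\Lambda_1-\Lambda_2\|\le\ve\le\ve_0$ satisfy
$$d_{GH}((M,g_1),(M,g_2))\le C|\log\ve|^{-\vartheta},$$
where $d_{GH}$ is the Gromov--Hausdorff distance.
\end{theorem}

The corresponding bound in \cite{BILL} is a negative power of $\log|\log\ve|$. That paper uses boundary spectral data and assumes bounds on only finitely many derivatives.

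To prove \eqref{ucsimple} we transform the wave into a solution of a wave equation with a large potential that increases in time. A multiplier along the generators of the cone then gives an estimate with no loss of domain. Integral transforms in time were brought into this problem by Robbiano \cite{R}. Our transform is the classical transmutation operator of Sturm--Liouville theory \cite{Mar}. Weighted estimates that reach a null cone and exploit monotonicity of a potential appear in \cite{AS}. Domains of influence with a variable starting time on the boundary were used in \cite{O}.

We do not reach the endpoint $\vartheta=s-m/2$, and we do not treat data on a part of the boundary. Also, $F$ is obtained from a system of inequalities written in terms of $\tilde\Lambda$. We make no claim that this system can be solved efficiently.

Section \ref{sec:def} contains the definitions, and Section \ref{sec:uc} the unique continuation and controllability estimates. The sources are constructed in Section \ref{sec:src}. Theorems \ref{main}, \ref{lower} and \ref{gelfand} are proved in Sections \ref{sec:foc}, \ref{sec:opt} and \ref{sec:inv}.

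\section{Definitions}\label{sec:def}

\subsection{Conventions}
We integrate with respect to $\mu\,dV_g$ on $M$ and $dS_g$ on $\p M$. Unmarked norms and inner products are those of $L^2$. We write $\dv$ for the divergence of $\mu\,dV_g$, so that $\Delta=\dv\nabla$. The letter $r$ denotes a small parameter. Constants $C,c$ are independent of $r$, of the points involved and of the medium in $\mathcal F$. In compactness arguments the medium is treated as one more variable.

\subsection{Travel time functions}
Fix an embedding $\iota$ of $\p M$ into the unit sphere of some $\R^n$. Fix also $a\in(0,T/16]$ such that
\begin{equation}\label{a}
8a|\iota(y)-\iota(y')|\le d(y,y'),\qquad y,y'\in\p M .
\end{equation}
For $p\in\R^n$ with $|p|\le4a$ define
$$q_p(y)=p\cdot\iota(y),\qquad D_p(x)=\min_{y\in\p M}\big(q_p(y)+d(y,x)\big).$$
We call a minimizing $y$ a \emph{foot point} of $(x,p)$. The function $D$ is $1$-Lipschitz in $x$ and in $p$, and $D_0=d(\cdot,\p M)$.

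By \eqref{a}, $q_p$ is $\frac12$-Lipschitz with respect to $d$. Hence $D_p=q_p$ on $\p M$, and a shortest path from a foot point $y$ to $x$ does not meet $\p M$ again. By the first variation formula this path is
$$l\mapsto E_p(y,l)=\exp_y(l\xi),\qquad \xi=\nabla q_p(y)+(1-|\nabla q_p(y)|^2)^{1/2}\nu .$$

For $|p|\le2a$ and $z\in\p M$ we have
\begin{equation}\label{pen}
q_{p-a\iota(z)}=q_p-a+\tfrac a2|\iota-\iota(z)|^2 .
\end{equation}
Put $\Gamma_{p,z}=D_{p-a\iota(z)}+a-D_p$. For every foot point $y$ of $(x,p)$,
\begin{equation}\label{gap}
0\le\Gamma_{p,z}(x)\le\tfrac a2|\iota(y)-\iota(z)|^2 .
\end{equation}
Moreover, $\Gamma_{p,z}(x)=0$ if and only if $z$ is a foot point of $(x,p)$.

\begin{lemma}\label{geo}
There is $c_0\in(0,a)$ such that, if $\Gamma_{p,z}(x_0)\le c_0$, the following hold for $(x,p')$ within distance $c_0$ of $(x_0,p-a\iota(z))$, with uniform bounds.

(i) The foot point $y=y(x,p')$ is unique. The functions $y$ and $D$ are smooth, $|\nabla_xD|=1$ and $\nabla_{p'}D=\iota(y)$.

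(ii) The map $x\mapsto(D,y)$ is a chart, with inverse $(D,y)\mapsto E_{p'}(y,D-q_{p'}(y))$.

(iii) The map $p'\mapsto\nabla_xD$ is a submersion into the unit sphere of $T_xM$.
\end{lemma}

\begin{proof}
By compactness it suffices to work near points where $\Gamma_{p,z}(x_0)=0$. Let $p'=p-a\iota(z)$ and $l=d(z,x_0)$. By \eqref{pen}, $z$ is the only foot point of $(x_0,p')$.

We claim that $dE_{p'}$ is invertible at $(z,l)$. This is clear if $l=0$. Otherwise an element $(v,\dot l)$ of the kernel gives a Jacobi field that equals $v$ at $z$ and vanishes at $x_0$. Along this field the second variation of the functional $c\mapsto q_{p'}(c(0))+\operatorname{length}(c)$, on paths from $\p M$ to $x_0$, is zero. The geodesic also minimizes the functional with $q_p$ in place of $q_{p'}$. By \eqref{pen}, the second variation is therefore at least $a|d\iota(v)|^2$. Thus $v=0$, and then $\dot l=0$.

Foot points of nearby pairs are close to $z$. So the inverse function theorem gives (i) and (ii). Finally, $\p_{p'}\nabla_xD$ is the transpose of $d_x(\iota\circ y)$, which has rank $m-1$. This gives (iii).
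\end{proof}

\subsection{Auxiliary operators}
Put $\sC(t)=\cos(t\sqrt A)$ and $\sS(t)=\sin(t\sqrt A)/\sqrt A$. These operators enlarge supports by at most $|t|$. If $\operatorname{tr}$ is the boundary trace, then
\begin{equation}\label{duh}
u^f(t)=-\int_0^t\sS(t-t')\operatorname{tr}^*f(t')\,dt' .
\end{equation}
For $t$ with $t-q_p\le T$ on $\p M$, let
$$\Sigma(p,t)=\{(y,t')\in\p M\times\R:\ T-t+q_p(y)<t'<T\}.$$
If $h\in L^2(\Sigma(p,t))$, then $u^h(T)$ is supported in $\{D_p\le t\}$.

Fix an even $\kappa\in C_0^\infty(-1,1)$ with integral one, and put
$$\kappa_r(t)=r^{-1}\kappa(t/r),\qquad Q=\int\kappa_r(t)\sC(t)\,dt .$$
The operator $Q$ is selfadjoint, $Q1=1$, and $Q$ enlarges supports by at most $r$. Also $\|A^{j/2}Q\|\le C_jr^{-j}$ and $\|\psi-Q\psi\|\le Cr\|\psi\|_{H^1}$. Convolving a solution of the homogeneous Neumann problem with $\kappa_r$ in time amounts to applying $Q$.

\subsection{Blagovestchenskii identities}
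We use the identities
\begin{align}
\bra u^f(T),u^h(T)\cet&=\frac12\int_0^T\!\!\int_t^{2T-t}\big(\bra\Lambda f(t),h(t')\cet-\bra f(t),\Lambda h(t')\cet\big)\,dt'dt,\label{bl1}\\
\bra\p_tu^f(T),1\cet&=-\int_0^T\!\!\int_{\p M}f\,dS_g\,dt,\label{bl2}
\end{align}
see \cite{BKLS,KKL}. For the first, apply $\p_t^2-\p_{t'}^2$ to $\bra u^f(t),u^h(t')\cet$ and use the formulas of Green and d'Alembert. For the second, integrate \eqref{wave}.

Let $[f,h]$ denote the right side of \eqref{bl1} with $\tilde\Lambda$ in place of $\Lambda$. Then
\begin{equation}\label{noise}
\big|[f,h]-\bra u^f(T),u^h(T)\cet\big|\le C\ve\|f\|\|h\| .
\end{equation}

\section{Unique continuation and controllability}\label{sec:uc}

For $\lambda\ge1$ and $\beta>0$ put
$$\eta(\sigma)=\lambda e^{\beta\sigma},\qquad\mathcal L=\p_\sigma^2-\Delta-\eta(\sigma)^2 .$$
Solutions of $\mathcal LW=0$ can grow like $e^{C\lambda}$. Nevertheless, the next estimate has no exponential factor.

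\begin{lemma}\label{mult}
Let $X\le T$ be smooth on a relatively open set $U\subset M$, with $|\nabla X|=1$. Let $\mathcal C=\{(x,\sigma):0<\sigma<X(x)\}$. There are $\beta$ and $C$, depending only on $T$, $\mathcal F$ and bounds for the derivatives of $X$, such that
$$\int_{\mathcal C}W^2\le C\Big(\|W_\sigma(\cdot,0)\|^2+\int_{\mathcal C}|\mathcal LW|^2+\int_{\mathcal C\cap(\p M\times\R)}\big(W_\sigma^2+|\nabla W|^2+\lambda^2W^2\big)\Big)$$
for all $\lambda\ge1$ and all smooth $W$ that vanish for $\sigma=0$ and for $x$ outside a compact subset of $U$.
\end{lemma}

\begin{proof}
Put $Y=\nabla X$ and $b=\frac12\dv Y$, and define
$$\nabla'W=\nabla W-(YW)Y,\qquad Z=W_\sigma+YW+bW .$$
With $b'=Yb+b^2$ we have $\Delta W=(Y+b)^2W-b'W+\dv\nabla'W$. Hence
$$\mathcal LW=(\p_\sigma-Y-b)Z-\dv\nabla'W+(b'-\eta^2)W .$$
We multiply by $2Z$ and use the identities
\begin{align*}
2Z(\p_\sigma-Y-b)Z&=\p_\sigma(Z^2)-\dv(Z^2Y),\\
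2\eta^2WZ&=\p_\sigma(\eta^2W^2)+\dv(\eta^2W^2Y)-2\beta\eta^2W^2,\\
2\bra\nabla'W,\nabla Z\cet_g&=\p_\sigma|\nabla'W|^2+\dv(|\nabla'W|^2Y)\\
&\qquad+2\nabla^2X(\nabla'W,\nabla'W)+2W\bra\nabla'W,\nabla b\cet_g .
\end{align*}
The last one holds because $\nabla_YY=0$ and $\nabla^2X(Y,\cdot)=0$. The result is
$$2Z\mathcal LW=\p_\sigma\mathsf e+\dv\mathsf j+2\beta\eta^2W^2+\mathsf r,$$
where
$$\mathsf e=Z^2+|\nabla'W|^2-\eta^2W^2,\qquad\mathsf j=(|\nabla'W|^2-\eta^2W^2-Z^2)Y-2Z\nabla'W,$$
and $|\mathsf r|\le C_1(Z^2+|\nabla'W|^2+W^2)$ with $C_1$ independent of $\beta$ and $\lambda$.

Multiply by $e^{-\beta\sigma}$ and integrate over $\mathcal C$. The outward flux through $\sigma=X$ is a positive multiple of $\mathsf e-\bra\mathsf j,Y\cet_g=2Z^2\ge0$, so it can be dropped. On $\sigma=0$ we have $\mathsf e=W_\sigma^2$. The flux through $\p M\times\R$ is bounded by the last term in the claim. The interior term is $e^{-\beta\sigma}$ times
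$$\beta\mathsf e+2\beta\eta^2W^2+\mathsf r=\beta(Z^2+|\nabla'W|^2+\eta^2W^2)+\mathsf r .$$
Take $\beta=C_1+2$ and use $2|Z\mathcal LW|\le Z^2+|\mathcal LW|^2$.
\end{proof}

\begin{theorem}\label{uc}
Let $0<\alpha<1$ and $K\ge1$. There are $C,r_0>0$ such that the following holds. Let $0<r\le r_0$ and $|p|\le2a$, and let $t_0$ be such that $X=t_0-D_p\le T$ on $M$. Then every $\psi\in L^2(M)$ satisfies
$$\|Q\psi\|_{L^2(\{X>5r\})}\le e^{r^{-1-\alpha}}\mathcal O+Cr^K\|\psi\|,$$
where $\mathcal O$ is the $L^2$-norm of $\sS(t)\psi$ on $\{(y,t):y\in\p M,\ 0<t<X(y)\}$.
\end{theorem}

\begin{proof}
By homogeneity we may assume that $\|\psi\|\le1$ and $\mathcal O\le e^{-r^{-1-\alpha}}$. We must bound the left side by $Cr^K$. Let
$$\lambda=r^{-1-2\alpha/3},\qquad X_z=X-\Gamma_{p,z}=t_0-a-D_{p-a\iota(z)} .$$
By Lemma \ref{geo}, one value of $\beta$ serves in Lemma \ref{mult} for all the functions $X_z-c$, $c\ge0$, on the sets $U=\{\Gamma_{p,z}<c_0\}$.

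\emph{Step 1: transmutation.} Let $\Phi(\sigma,\omega)$ solve
$$\Phi_{\sigma\sigma}=(\eta^2-\omega^2)\Phi,\qquad\Phi(0,\omega)=0,\qquad\Phi_\sigma(0,\omega)=1 .$$
Equivalently,
$$\Phi(\sigma,\omega)=\frac{\sin\sigma\omega}\omega+\int_0^\sigma\frac{\sin((\sigma-\sigma')\omega)}{\omega}\,\eta(\sigma')^2\Phi(\sigma',\omega)\,d\sigma' .$$
Both $\sin(\sigma\omega)/\omega$ and $\cos(\sigma\omega)$ are Fourier transforms of non-negative even measures on $[-\sigma,\sigma]$. Iterating the integral equation, we see that the same is true of $\Phi(\sigma,\cdot)$ and $\Phi_\sigma(\sigma,\cdot)$. The masses are $\Phi(\sigma,0)$ and $\Phi_\sigma(\sigma,0)$. They are at most $e^{C\lambda}$ for $\sigma\le T$, and $\Phi(\sigma,0)\ge\lambda^{-1}\sinh(\lambda\sigma)$.

The function $V(\sigma)=\Phi(\sigma,\sqrt A)Q\psi$ is smooth and satisfies
$$\mathcal LV=0,\qquad\p_\nu V=0,\qquad V(0)=0,\qquad V_\sigma(0)=Q\psi .$$

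\emph{Step 2: boundary values.} The wave $w(t)=\sS(t)Q\psi$ is the convolution of $\sS(t)\psi$ with $\kappa_r$. Its $L^2$-norm on $\{y\in\p M,\ |t|<X(y)-r\}$ is thus at most $C\mathcal O$. Its $C^j$-norms are at most $C_jr^{-j-m}$. Interpolation on balls of radius $r/4$ in $\p M\times\R$ shows that the derivatives of $w|_{\p M\times\R}$ of order at most two are bounded by $r^{-C}\mathcal O^{1/2}$ where $|t|\le X(y)-2r$.

By Step 1, $V(\sigma)$ and $V_\sigma(\sigma)$ are integrals of $\p_tw(t)$ over $|t|\le\sigma$ against measures of mass at most $e^{C\lambda}$. For small $r$ we have $e^{C\lambda}r^{-C}\mathcal O^{1/2}\le1$. Since $\p_\nu V=0$, it follows that
\begin{equation}\label{bdry}
|V|+|V_\sigma|+|\nabla V|\le C\quad\text{for }y\in\p M,\ 0\le\sigma\le X(y)-2r .
\end{equation}

\emph{Step 3: a polynomial bound inside.} Let $I(c)$ be the $L^2$-norm of $V$ on $\mathcal C_c=\{0<\sigma<X-c\}$. As $X$ is $1$-Lipschitz, $V|_{\mathcal C_c}$ is determined by the initial data and by the source $\eta^2V|_{\mathcal C_c}$ in the equation $V_{\sigma\sigma}-\Delta V=\eta^2V$. The standard energy estimate therefore gives
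\begin{equation}\label{en}
\|\nabla V\|_{L^2(\mathcal C_c)}\le C(1+\lambda^2I(c)).
\end{equation}

The functions $\Gamma_{p,z}$ are $2$-Lipschitz. So there are cutoffs $\chi_z$, uniformly bounded in $C^2$, which equal one on $\{\Gamma_{p,z}\le c_0/2\}$ and are supported in $\{\Gamma_{p,z}<c_0\}$. For $c\ge2r$ apply Lemma \ref{mult} to $X_z-c$ and $W=\chi_zV$. The boundary term is bounded by \eqref{bdry}. The function $\mathcal LW=-[\Delta,\chi_z]V$ is supported where $X_z\le X-c_0/2$, so it is bounded by \eqref{en} with $c+c_0/2$ in place of $c$. We obtain
$$\|\chi_zV\|_{L^2(\{0<\sigma<X_z-c\})}\le C\lambda^2\big(1+I(c+c_0/2)\big).$$

Let $z$ run through an $r$-net of $\p M$. By \eqref{gap}, every $x$ satisfies $\Gamma_{p,z}(x)\le r$ for some $z$ in the net. Summing over the net gives
$$I(c+r)\le r^{-C}\big(1+I(c+c_0/2)\big),\qquad c\ge2r .$$
Since $I(c)=0$ for $c\ge T$, a bounded number of iterations yields $I(3r)\le r^{-C}$.

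\emph{Step 4: return to $\psi$.} Let $r_1=r^{1+\alpha/3}$. By Step 3 there is $\sigma\in(r_1/2,r_1)$ with $\|V(\sigma)\|_{L^2(\{X>4r\})}\le r^{-C}$. Put $\mathcal K=\Phi(\sigma,\sqrt A)/\Phi(\sigma,0)$. As $\lambda\sigma\ge r^{-\alpha/3}/2$,
$$\|\mathcal KQ\psi\|_{L^2(\{X>4r\})}\le r^{-C}\exp(-r^{-\alpha/3}/2).$$
The operator $\mathcal K$ is an average of $\sC(t)$ over $|t|\le r_1$ with respect to a probability measure. Hence it enlarges supports by at most $r_1$, and $0\le1-\mathcal K\le\min(2,r_1^2A)$. Fix an integer $j\ge3K/\alpha$ and write
$$Q\psi=(1-\mathcal K)^jQ\psi+\sum_{i<j}(1-\mathcal K)^i\mathcal KQ\psi .$$
The first term has norm at most $C(r_1/r)^{2j}\le Cr^K$. For small $r$ we have $jr_1\le r$. On $\{X>5r\}$ the sum then depends only on the restriction of $\mathcal KQ\psi$ to $\{X>4r\}$, so it is $O(r^K)$ as well.
\end{proof}

To get \eqref{ucsimple}, take $p=0$, replace $r$ by $r/5$, decrease $\alpha$, and use the bound for $\psi-Q\psi$.

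\begin{corollary}\label{ctrl}
Let $0<\alpha<1$ and $K\ge1$, let $r$ be small, and let $w\in L^2(M)$.

(i) Let $|p|\le2a$ and $t-q_p\le T$. If $w$ vanishes outside $\{D_p<t-5r\}$, there is $h\in L^2(\Sigma(p,t))$ with
$$\|h\|\le e^{r^{-1-\alpha}}\|w\|,\qquad\|u^h(T)-Qw\|\le Cr^K\|w\| .$$

(ii) There is $f\in H^1_0((r,T-r);L^2(\p M))$ with
$$\|f\|+\|\p_tf\|\le Cr^{-1}e^{r^{-1-\alpha}}\|w\|,\qquad\|u^f(T)\|+\|\p_tu^f(T)-Q^2w\|\le Cr^K\|w\| .$$
\end{corollary}

\begin{proof}
(i) Let $\mathcal Wh=u^h(T)$ on $L^2(\Sigma(p,t))$. By \eqref{duh}, $\|\mathcal W^*\psi\|=\mathcal O$. Theorem \ref{uc} gives
$$|\bra Qw,\psi\cet|\le\|w\|\big(e^{r^{-1-\alpha}}\|\mathcal W^*\psi\|+Cr^K\|\psi\|\big).$$
Extend the functional $(\mathcal W^*\psi,\psi)\mapsto\bra Qw,\psi\cet$ by the Hahn--Banach theorem. This gives $Qw=\mathcal Wh+e$ with the stated bounds for $h$ and $e$.

(ii) Choose $T_1$ with $\max d(\cdot,\p M)<T_1<T/2$. Let $w_0=-\sS(T/2)w$ and $w_1=\sC(T/2)w$. By (i) with $p=0$ and $t=T_1$, there are $h_0,h_1$ supported in $0<t<T_1$ such that
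$$v_j:=-\int_0^\infty\sS(t)\operatorname{tr}^*h_j(t)\,dt=Qw_j+O(r^{K+1}\|w\|).$$
Define
$$f_0(T/2-t)=\tfrac12\operatorname{sgn}(t)\,h_0(|t|)+\tfrac12\int_{|t|}^\infty h_1(t')\,dt' .$$
By \eqref{duh} and the addition formula for $\sS$,
$$u^{f_0}(T/2+t)=\sC(t)v_0+\sS(t)v_1\quad\text{for }t\ge T_1 .$$
Since $\sC(t)w_0+\sS(t)w_1=\sS(t-T/2)w$, the source $f=\kappa_r*f_0$ has the required properties.
\end{proof}

\section{Construction of the boundary sources}\label{sec:src}

\subsection{Parameters}
Fix a non-integer $\vartheta_1\in(\vartheta,s-m/2)$. Choose $0<\alpha\le1/(8m)$ so small that
\begin{equation}\label{alpha}
(1-\alpha)\big(\vartheta_1(1-\alpha)-m\alpha\big)\ge\vartheta,\qquad(1-\alpha)^2\ge\vartheta' .
\end{equation}
Fix integers $k\ge2/\alpha$ and $N\ge2s+m+n+3$. Choose $\kappa$ so that its moments of orders $1,\dots,2N$ vanish. Put
$$r=|\log\ve|^{-1+\alpha},\qquad\ell=|\log r| .$$
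Then $r^{-1-\alpha}=o(|\log\ve|)$. So for small $\ve$ the sources in Corollary \ref{ctrl} have norm at most $\ve^{-1/4}$ whenever $\|w\|\le r^{-m}$. For sources of norm $O(\ve^{-1/4})$, the error in \eqref{noise} is smaller than any power of $r$. We use both facts without further comment.

\subsection{Conditions that localize the wave}
Let $\mathcal P\subset\{|p|\le2a\}$. Let $p\mapsto t_p$ be an $\ell$-Lipschitz function on $\mathcal P$ with $t_p+8r-q_p\le T$. For $f\in H^1_0((r,T-r);L^2(\p M))$ write $f'=\p_tf$. We consider the following conditions, which involve the medium only through $\tilde\Lambda$.

\begin{itemize}
\item[(A1)] $\|f\|+\|f'\|\le\ve^{-1/4}$, $\ [f,f]\le r^{2N}$, $\ [f',f']\le\ell r^{-m}$, and $|1+\iint f\,dS_g\,dt|\le r^N$.
\item[(A2)] For each $p\in\mathcal P$ there is $h\in L^2(\Sigma(p,t_p+8r))$ with $\|h\|\le\ve^{-1/4}$ and $[f'-h,f'-h]\le r^{2N}$.
\item[(A3)] For each $p\in\mathcal P$ and each $h\in L^2(\Sigma(p,t_p-8r))$ with $\|h\|\le\ve^{-1/4}$ and $[h,h]\le1$, we have $|[f',h]|\le r^N$.
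\end{itemize}
We write
$$F=\kappa_r*f,\qquad\psi=\p_tu^f(T)=u^{f'}(T),\qquad\Psi=\p_tu^F(T).$$
Since $f$ vanishes for $t\ge T-r$, we have $\Psi=Q\psi$ and $u^F(T)=Qu^f(T)$.

\begin{lemma}\label{exist}
Let $x_0\in M$, and let $w$ be supported in $B(x_0,r)$ with $\bra w,1\cet=1$ and $\|w\|\le Cr^{-m/2}$. For small $\ve$ there is $f$ that satisfies (A1)--(A3) with $\mathcal P=\{|p|\le2a\}$ and $t_p=D_p(x_0)$, and for which $\|\psi-Q^2w\|\le Cr^{2N}$.
\end{lemma}

\begin{proof}
The inequality $t_p+8r-q_p\le T$ follows from \eqref{time} and $a\le T/16$. Take $f$ from Corollary \ref{ctrl}(ii) with $K=2N+m$. Then (A1) follows from \eqref{bl2} and \eqref{noise}.

The function $Qw$ is supported in $\{D_p\le t_p+2r\}$. Corollary \ref{ctrl}(i), applied to $Qw$, gives (A2).

For $h$ as in (A3), the function $u^h(T)$ has norm at most $2$ and is supported in $\{D_p\le t_p-8r\}$. This set does not meet the support of $Q^2w$. Hence $[f',h]=O(r^{2N})$.
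\end{proof}

\begin{lemma}\label{loc}
Assume (A1)--(A3), let $\ve$ be small, and put
$$\Omega=\{x\in M:\ |D_p(x)-t_p|\le15r\text{ for all }p\in\mathcal P\}.$$
Then
\begin{gather*}
\|u^F(T)\|_{H^1}\le Cr^{N-1},\qquad\|\Psi\|^2\le C\ell r^{-m},\\
|\bra\Psi,1\cet-1|\le r^N,\qquad\|\Psi\|_{L^2(M\setminus\Omega)}\le Cr^{N-n}.
\end{gather*}
In particular, $\Omega$ is not empty.
\end{lemma}

\begin{proof}
The first three bounds follow from (A1). Fix $p\in\mathcal P$. By (A2), $\psi$ has norm $O(r^N)$ on $\{D_p>t_p+8r\}$. Hence $\Psi$ has norm $O(r^N)$ on $\{D_p>t_p+9r\}$.

Next let $w$ be a unit vector that vanishes outside $\{D_p<t_p-13r\}$. Corollary \ref{ctrl}(i) gives $h\in L^2(\Sigma(p,t_p-8r))$ with $\|u^h(T)-Qw\|\le Cr^{2N}$. For a fixed large $C$, the source $h/C$ is admissible in (A3). Therefore
$$|\bra\Psi,w\cet|=|\bra\psi,Qw\cet|\le Cr^N+Cr^{2N}\|\psi\|\le Cr^N .$$

Thus $\Psi$ has norm $O(r^N)$ on $\{|D_p-t_p|>13r\}$. As $p$ runs through an $(r/\ell)$-net of $\mathcal P$, these sets cover $M\setminus\Omega$. The net has $O((\ell/r)^n)$ points, which gives the last bound.
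\end{proof}

\subsection{Definition of the focusing source}
Given $\hat z$ and $\hat t$, let
$$p_0=-a\iota(\hat z),\qquad\mathcal P_0=\{|p-p_0|\le\ell^{-2}\},\qquad\mathcal P=\{0\}\cup\mathcal P_0 .$$
The function $p\mapsto t_p$ stands for the unknown travel times $D_p(\hat x)$. We require
\begin{itemize}
\item[(A4)] $t_0=\hat t$, $\ t_{p_0}=\hat t-a$, $\ \nabla_pt_p|_{p=p_0}=\iota(\hat z)$, and $p\mapsto t_p$ has norm at most $\ell$ in $C^k(\mathcal P_0)$.
\end{itemize}
Then $t_p-q_p\le\hat t+O(1/\ell)$ on $\mathcal P$, so the sets $\Sigma$ in (A2) and (A3) are defined.

The last condition will make the moments of $\Psi$ vanish. Let $\rho=r^{1/2}$, and let $\chi\in C_0^\infty(-2,2)$ equal one on $[-1,1]$. With a large integer $L=L(N,m)$, fixed in Lemma \ref{probe}, put
$$\pi_{j,i}(t)=\p_t^{L-i}\big(\chi(t/\rho)\,t^{j+L}\big),\qquad1\le j\le2N,\quad-1\le i\le L .$$
Define probing sources on $\p M\times(0,T)$ by
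$$P_{p,j}(y,t)=\pi_{j,-1}(t-T+t_p-q_p(y)).$$
They are uniformly bounded. We require
\begin{itemize}
\item[(A5)] $|[\p_tF,P_{p,j}]|\le r^N$ for $p\in\mathcal P_0$ and $1\le j\le2N$.
\end{itemize}

\emph{If (A1)--(A5) have a solution $(f,(t_p))$, choose any one and put $F=\kappa_r*f$. Otherwise put $F=0$.} In both cases $\|F\|\le\ve^{-1}$ for small $\ve$.

\section{Focusing of waves}\label{sec:foc}

Until the last step of the proof of Theorem \ref{main} we assume that $\hat t\le\tau_{\p M}(\hat z)$. Then $\Gamma_{0,\hat z}$ vanishes on the segment $\gamma=\gamma_{\hat z,\nu}([0,\hat t])$, so Lemma \ref{geo} applies along $\gamma$. We write $\theta_p=t_p-D_p$, and $x\lesssim y$ for $x\le C\ell^Cy$.

\begin{lemma}\label{probe}
Assume (A4), and let $L$ be large. For $p\in\mathcal P_0$ there are functions $B_{p,j}$, smooth with uniform bounds near $\hat x$, such that
$$u^{P_{p,j}}(x,T)=\theta_p(x)^jB_{p,j}(x)+O(r^{2N}),\qquad|B_{p,j}(x)|\ge c,$$
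whenever $d(x,\hat x)\le r^{3/4}$ and $|\theta_p(x)|\le\rho$.
\end{lemma}

\begin{proof}
We use the classical progressing wave expansion
$$\sum_{i=0}^Lb_i(x)\,\pi_{j,i}(t-T+\theta_p(x)).$$
In a fixed tube around $\gamma$, solve along the rays $E_p(y,\cdot)$ the transport equations
$$2\bra\nabla D_p,\nabla b_i\cet_g+b_i\Delta D_p=\Delta b_{i-1},\qquad b_{-1}=0 .$$
The initial conditions on $\p M$ are $b_0\p_\nu D_p=-1$, and $b_i\p_\nu D_p=\p_\nu b_{i-1}$ for $i\ge1$. The amplitude $b_0$ does not vanish.

In the tube, the sum solves \eqref{wave} with $f=P_{p,j}$ up to an interior and a boundary residual. Each residual is a smooth multiple of $\pi_{j,L}(t-T+\theta_p)$. The residuals vanish near $t=0$, and their $C^i$-norms are $O(\rho^{L-i})$. By energy and Sobolev estimates they contribute $O(\rho^{L-C_m})$ in the maximum norm, where $C_m$ depends only on $m$. We take $L=4N+C_m$.

Multiply the sum by a cutoff that is supported in the tube and equals one near $\gamma$. This creates further residuals, at points $x'$ away from $\gamma$ and at times $t\ge T-\theta_p(x')-2\rho$. They can affect $(x,T)$ only if $D_p(x')+d(x',x)\le t_p+2\rho$. But $\gamma$ is the unique minimizing path for $D_{p_0}(\hat x)$. By compactness, such $x'$ satisfy
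$$D_{p_0}(x')+d(x',\hat x)\ge D_{p_0}(\hat x)+c=t_{p_0}+c .$$
So these residuals have no effect when $r$ is small.

Finally, $\pi_{j,i}(t)=\frac{(j+L)!}{(j+i)!}t^{j+i}$ for $|t|\le\rho$. The claim follows with $B_{p,j}=\sum_i\frac{(j+L)!}{(j+i)!}b_i\theta_p^i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use local coordinates near $\hat x$.

\emph{Step 1: the conditions have a solution.} Take $t_p=D_p(\hat x)$. By Lemma \ref{geo} it satisfies (A4). Define $w$ by
$$w\,\mu\,dV_g=r^{-m}w_0((x-\hat x)/r)\,dx,$$
where $w_0$ is smooth, has small support and integral one, and its moments of orders $1,\dots,2N$ vanish. Lemma \ref{exist} gives $f$ satisfying (A1)--(A3), with $\Psi=Q^3w+O(r^{2N})$ in $L^2$.

The function $Q^3w$ is supported in $B(\hat x,4r)$ and is bounded in $L^1$. Let $\phi$ be smooth and supported in the interior of $M$. Taylor expansion of $\sC(t)\phi$ in $t$, and of $\phi$ in $x$, gives
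$$\bra Q^3w,\phi\cet=\phi(\hat x)+O(r^{2N}).$$
Apply this to $\theta_p^jB_{p,j}$, multiplied by a fixed cutoff. This function vanishes at $\hat x$, so Lemma \ref{probe} gives (A5).

From now on $(f,(t_p))$ is an arbitrary solution of (A1)--(A5).

\emph{Step 2: localization.} Suppose that $\Gamma_{0,\hat z}(x)\le c_0$ and that $|\theta_p(x)|\le e\le1$ for all $p\in\mathcal P_0$. We claim that
\begin{equation}\label{pos}
d(x,\hat x)\lesssim e^{1-1/k}.
\end{equation}
Indeed, interpolation between $C^0(\mathcal P_0)$ and $C^k(\mathcal P_0)$ gives $|\nabla_p\theta_p(x)|\lesssim e^{1-1/k}$ at $p_0$. By (A4) and Lemma \ref{geo}(i), the foot point $y$ of $(x,p_0)$ is within this distance of $\hat z$. The same then holds for $l=D_{p_0}(x)-q_{p_0}(y)$ and $\hat t$. Since $x=E_{p_0}(y,l)$ and $\hat x=E_{p_0}(\hat z,\hat t)$, we get \eqref{pos}.

By (A4), $\Gamma_{0,\hat z}\le30r$ on the set $\Omega$ of Lemma \ref{loc}. Hence \eqref{pos} gives $\Omega\subset B:=B(\hat x,R)$, where $R=r^{1-\alpha}$. Together with Lemma \ref{loc} and \eqref{alpha}, this proves the bounds for $u^F(T)$ and for $\Psi$ outside the ball.

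\emph{Step 3: moments.} Let $\mathfrak m$ be the signed measure $\Psi\,\mu\,dV_g$ restricted to $B$ and normalized to have mass one. The normalizing factor is $1+O(r^{N-n})$. By the Cauchy--Schwarz inequality, the total variation satisfies
$$\|\mathfrak m\|\le C\ell^{1/2}(R/r)^{m/2}\le r^{-m\alpha}\le r^{-1/8}.$$
Let $x_*=\int x\,d\mathfrak m$. Then $|x_*-\hat x|\le CR\|\mathfrak m\|\le Cr^{13/16}$, and so $|x-x_*|\le r^{3/4}$ on $B$. Put
$$\zeta=r^{N-n-1},\qquad e=\sup_{p\in\mathcal P_0}|\theta_p(x_*)|,\qquad M_j=\max_{|I|=j}\Big|\int(x-x_*)^I\,d\mathfrak m\Big| .$$
We have $M_1=0$. As $\Omega$ is not empty, $|\theta_p|\le Cr^{3/4}$ on $B$ and at $x_*$. By (A5) and Lemmas \ref{loc} and \ref{probe},
\begin{equation}\label{mom}
\Big|\int\theta_p^jB_{p,j}\,d\mathfrak m\Big|\le C\zeta,\qquad p\in\mathcal P_0,\quad1\le j\le2N .
\end{equation}

We expand the integrands at $x_*$ to order $2N$. The Taylor remainders contribute $O(\zeta)$. For $j=1$ we get
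\begin{equation}\label{e}
e\le C\Big(\zeta+\sum_{i=2}^{2N}M_i\Big).
\end{equation}
For $j\ge2$ we have $\theta_p^j=(D_p(x_*)-D_p)^j+O(er^{3/4})$ on $B$. With $\xi_p=d_xD_p(x_*)$, formula \eqref{mom} therefore gives
$$\Big|\int\big(\xi_p\cdot(x-x_*)\big)^j\,d\mathfrak m\Big|\le C\Big(\zeta+er^{1/2}+\sum_{i=j+1}^{2N}M_i\Big).$$
The integral is a homogeneous polynomial of degree $j$ in $\xi_p$. Its coefficients are fixed non-zero multiples of the moments of order $j$. By Lemma \ref{geo}(iii), the covectors $\xi_p$, $p\in\mathcal P_0$, cover a cap of radius $c\ell^{-2}$ in the unit sphere. A homogeneous polynomial of degree $j$ that is bounded by one on such a cap has coefficients $O(\ell^{2j})$. Hence
$$M_j\lesssim\zeta+er^{1/2}+\sum_{i=j+1}^{2N}M_i .$$
Descending from $j=2N$ to $j=2$, we get $M_j\lesssim\zeta+er^{1/2}$. Insert this in \eqref{e} and absorb the term with $e$. We conclude that $e\lesssim\zeta$ and $M_j\lesssim\zeta$.

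Now \eqref{pos} gives $d(x_*,\hat x)\lesssim\zeta^{1/2}$. Consequently
\begin{equation}\label{mom2}
\Big|\int(x-\hat x)^I\,d\mathfrak m\Big|\lesssim\zeta^{1/2},\qquad1\le|I|\le2N .
\end{equation}

\emph{Step 4: the rate.} Let $\|\phi\|_{H^s}\le1$. Then $\phi$ is bounded in the H\"older space $C^{\vartheta_1}$. On $B$ it differs by $O(R^{\vartheta_1})$ from its Taylor polynomial at $\hat x$ of degree $\lfloor\vartheta_1\rfloor$. By \eqref{mom2} and Lemma \ref{loc},
$$|\bra\Psi,\phi\cet-\phi(\hat x)|\le C\ell^C\zeta^{1/2}+C\|\mathfrak m\|R^{\vartheta_1}\le Cr^{\vartheta_1(1-\alpha)-m\alpha}.$$
In view of \eqref{alpha}, this proves (i).

\emph{Step 5: beyond the cut point.} Suppose that (A1)--(A5) have solutions along a sequence $\ve\to0$. The corresponding sets $\Omega$ are non-empty by Lemma \ref{loc}. A limit of points of these sets is a point $x$ with $D_0(x)=\hat t$ and $\Gamma_{0,\hat z}(x)=0$. Thus $\hat z$ is a nearest boundary point of $x$, at distance $\hat t$. This means that $\hat t\le\tau_{\p M}(\hat z)$, which proves (ii).
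\end{proof}

\section{Optimality of the rate and of the time}\label{sec:opt}

We use the familiar concentration of spherical harmonics near great circles, together with Green's formula. If $w$ is any smooth solution of $\p_t^2w=\Delta w$, then
\begin{equation}\label{green}
\bra\p_tu^f(T),w(T)\cet-\bra u^f(T),\p_tw(T)\cet=\int_0^T\!\!\int_{\p M}(\Lambda f\,\p_\nu w-fw)\,dS_g\,dt .
\end{equation}

\begin{proof}[Proof of Theorem \ref{lower}]
Fix a point $x_0$ of the round sphere $S^m\subset\R^{m+1}$. Let $M=\{x\in S^m:|x-x_0|\ge1/4\}$ and $\mu=1$, and take $\hat x\perp x_0$. Let $\mathcal V$ be the set of unit vectors $v\perp\hat x$ with $|v\cdot x_0|\le1/4$. Define $Y_l$ as the real part of the mean value over $v\in\mathcal V$ of
$$Z_{l,v}(x)=\big((\hat x+iv)\cdot x\big)^l .$$
Then $Y_l$ is a spherical harmonic of degree $l$, and $Y_l(\hat x)=1$. On $\p M$ we have $|(\hat x+iv)\cdot x|\le\sqrt5/4<3/5$. Hence $|Y_l|+|\nabla Y_l|\le Cl(3/5)^l$ there.

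On harmonic polynomials of degree $l$, the inner product of $L^2(S^m)$ is proportional to the Fischer inner product. Therefore
$$\bra Z_{l,v},Z_{l,v'}\cet=c_l\Big(\frac{1+v\cdot v'}2\Big)^l,\qquad c_l=\int_{S^m}(x_1^2+x_2^2)^l\le Cl^{-(m-1)/2}.$$
Averaging over $v$ and $v'$ gains another factor $l^{-(m-1)/2}$. Thus $\|Y_l\|^2\le Cl^{1-m}$.

For an integer $l_0$ put
$$w(t)=\frac1{l_0}\sum_{l=l_0+1}^{2l_0}\cos\Big((T-t)\sqrt{l(l+m-1)}\Big)\,Y_l .$$
Then $w(\hat x,T)=1$ and $\p_tw(T)=0$. By orthogonality on $S^m$, $\|w(T)\|_{H^s(M)}\le Cl_0^{s-m/2}$. By \eqref{green},
$$|\bra\p_tu^f(T),w(T)\cet|\le Cl_0(3/5)^{l_0}\|f\| .$$
If $\|f\|\le\ve^{-K}$ and $l_0$ is comparable to a large multiple of $|\log\ve|$, the right side is at most $1/2$. Testing $\p_tu^f(T)-\delta_{\hat x}$ against $w(T)$ proves the claim.
\end{proof}

For the control time, let $M$ be the flat cylinder $[0,1]\times\mathbb T^{m-1}$. Here \eqref{time} reads $T>1$. Suppose that $T<1$, and let $\hat x$ have first coordinate $\hat t\in(0,1-T)$. Take $w=\phi(x_1+t-T-\hat t)$, where $\phi(0)=1$ and $\phi$ has small support. This wave vanishes near $\p M$ for $0\le t\le T$, so the right side of \eqref{green} is zero for every $f$. Hence $(u^f(T),\p_tu^f(T))$ cannot converge to $(0,\delta_{\hat x})$, even in the sense of distributions. With a thin torus, the example also shows that $T>\frac12\operatorname{diam}(M)$ is not sufficient.

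\section{Stability for the inverse problem}\label{sec:inv}

\begin{proof}[Proof of Theorem \ref{gelfand}]
Choose the parameters as in Section \ref{sec:src}, with $1-\alpha>\vartheta$. Indices $1$ and $2$ refer to the two media. Write $x_1\sim x_2$ if
$$|D_p^1(x_1)-D_p^2(x_2)|\le15r\quad\text{for all }|p|\le2a .$$

Given $x_1$, take $\tilde\Lambda=\Lambda_1$. Apply Lemma \ref{exist} in the first medium to the normalized indicator function of $B(x_1,r)$. The resulting source satisfies (A1)--(A3), and these conditions refer only to $\tilde\Lambda$. So Lemma \ref{loc} applies in the second medium and gives a point $x_2$ with $x_1\sim x_2$. The media can be interchanged. Thus $\sim$ is a correspondence, and it remains to bound its distortion.

Write $\approx$ for equality up to $O(r^{1-\alpha'})$ for every $\alpha'>0$. Consider two functions with uniformly bounded derivatives of all orders on a ball, or a half-ball, of fixed size. If they are $\approx$, then by interpolation so are their differentials.

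Fix $x_1\sim x_2$. Let $z$ be a nearest boundary point of $x_1$ in the first medium, and let $p_0=-a\iota(z)$. If $d_1(x_1,x_1')\le c$ and $x_1'\sim x_2'$, then
$$\Gamma^1_{0,z}(x_1')\le2c,\qquad\Gamma^2_{0,z}(x_2')\le2c+30r .$$
For small $c$, Lemma \ref{geo} therefore applies in both media. Let $\Theta_j=(D^j_{p_0},y^j(\cdot,p_0))$ be the charts in Lemma \ref{geo}(ii). Both take values in the same manifold with boundary $\{(D,y):D\ge q_{p_0}(y)\}$. Since $\nabla_pD=\iota(y)$, interpolation in $p$ gives
$$\Theta_1(x_1')\approx\Theta_2(x_2').$$

The inverse charts are given by the geodesic flows and are uniformly Lipschitz. It follows that
$$D_p^1\circ\Theta_1^{-1}\approx D_p^2\circ\Theta_2^{-1},\qquad|p-p_0|\le c_0,$$
on a neighborhood of $\Theta_1(x_1)$ of fixed size. Hence the differentials of these functions are $\approx$ as well. They are unit covectors for the respective metrics. By Lemma \ref{geo}(iii), they cover a cap of fixed size in the unit sphere as $p$ varies. A quadratic form is determined, with uniform bounds, by its values on such a cap. So the two metrics, written in the charts $\Theta_1$ and $\Theta_2$, are $\approx$.

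Transferring a shortest path through the charts, we find $c'>0$ such that
$$d_2(x_2,x_2')\le d_1(x_1,x_1')+O(r^{1-\alpha'})$$
whenever $x_1\sim x_2$, $x_1'\sim x_2'$ and $d_1(x_1,x_1')\le c'$. Any shortest path splits into a bounded number of pieces of length at most $c'$, so the last restriction can be dropped. By symmetry the distortion of $\sim$ is $O(r^{1-\alpha'})$. It remains to choose $\alpha'$ with $(1-\alpha)(1-\alpha')\ge\vartheta$.
\end{proof}

\end{document}
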